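\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Membership in random Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weighted shift with i.i.d.\ weights $X_n$ acts on a random Hardy space, which contains a given series $\sum a_nz^n$ with probability zero or one. Assuming that $\ln X_1$ has finite variance, Cheng, Fang and Zhu decided between the two cases outside a critical range of coefficients.

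We decide between them for every power series and every bounded non-degenerate law. The criterion is the convergence of one numerical series, in which the law enters only through the probabilities $\bP(|a_n|X_1\cdots X_n>1)$ (Section \ref{S:member}). It comes from a distribution-free form of Kolmogorov's test, valid for arbitrary boundaries and for all random walks whose steps have square-integrable positive part (Section \ref{S:cross}). For symmetric steps this moment condition is necessary. We also show that the Beurling-type theorem fails almost surely for non-degenerate, left-invertible random weighted shifts (Section \ref{S:inv}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which power series belong to the random Hardy space of a random weighted shift. Let $\{X_n\}_{n=1}^\infty$ be positive, non-degenerate, i.i.d.\ random variables with law $\mu$. For bounded weights, Cheng, Fang and Zhu \cite{CFZ} studied the operator $Te_n=X_ne_{n+1}$ as a random analogue of the unilateral shift. It is unitarily equivalent to multiplication by $z$ on
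$$H^2_\mu=\Big\{f=\sum_{n\ge0}a_nz^n:\ \sum_{n\ge0}|a_n|^2w_n^2<\infty\Big\},\qquad w_0=1,\quad w_n=X_1\cdots X_n.$$
A given $f$ lies in $H^2_\mu$ with probability zero or one, which led them to the deterministic space
$$H_*=\{f:\ f\in H^2_\mu\ \text{a.s.}\}.$$

Their main theorem on $H_*$ \cite[Corollary 1.2 and Theorem 5.7]{CFZ} assumes $\bE\ln X_1=0$ and $\sigma^2=\bE(\ln X_1)^2<\infty$. Put $b_n=|a_n|^{1/(\sigma\sqrt{2n\ln\ln n})}$. The theorem says that $f\in H_*$ if $\limsup b_n<1/e$, and that $f\notin H_*$ if $\liminf b_n>1/e$ or $\limsup b_n>1$. They show that both outcomes occur in the remaining range. They ask for finer tests, and for a general convergence theory of the dependent series $\sum c_nX_1\cdots X_n$.

Our main result closes this range and removes the assumptions on the mean and the variance. It gives a complete description of $H_*$ in the model of \cite{CFZ}.

\begin{thm}\label{T:main}
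Suppose that $X_1$ is bounded or, more generally, that $\bE(\ln^+X_1)^2<\infty$. For an arbitrary power series $f=\sum a_nz^n$, put
$$q_n=\bP(|a_n|w_n>1),\qquad \lambda_n=\min_{1\le j\le n}\frac{\max\{1,\ln(1/q_j)\}}{j}.$$
Then $f\in H_*$ if and only if
\begin{equation}\label{E:test}
\sum_{n=1}^\infty\lambda_ne^{-n\lambda_n}<\infty.
\end{equation}
If $\{q_n\}$ is nonincreasing, then \eqref{E:test} is equivalent to $\sum_n n^{-1}q_n\ln(e/q_n)<\infty$. The sufficiency of \eqref{E:test} needs no moment condition.
\end{thm}

Nothing is assumed about the small values of $X_1$; even $\bE\ln X_1=-\infty$ is allowed. Under the hypotheses of \cite[Theorem 5.7]{CFZ}, the test can be read off directly from the coefficients.

\begin{thm}\label{T:explicit}
Suppose that $\bE\ln X_1=0$ and $\bE(\ln X_1)^2<\infty$. Put $\sigma_n^2=\bE\min\{(\ln X_1)^2,n\}$ and
$$\phi_n=\max\Big\{2,\frac{\ln(1/|a_n|)}{\sigma_n\sqrt n}\Big\},\qquad \psi_n=\min_{1\le j\le n}\phi_j\sqrt{n/j}.$$
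Then $f\in H_*$ if and only if $\sum_n n^{-1}\psi_ne^{-\psi_n^2/2}<\infty$. If $\{\phi_n\}$ is nondecreasing, then $\psi_n$ may be replaced by $\phi_n$.
\end{thm}

It is natural to ask whether \eqref{E:test} characterizes $H_*$ for all unbounded laws as well. It does not. When $\ln X_1$ is symmetric, the moment condition in Theorem \ref{T:main} is exactly the right one.

\begin{thm}\label{T:converse}
If $\ln X_1$ is symmetric and $\bE(\ln X_1)^2=\infty$, then \eqref{E:test} fails for some $f\in H_*$.
\end{thm}

When $\bE(\ln^+X_1)^2=\infty$ we obtain only a less explicit characterization (Remark \ref{R:all}).

Two further questions in \cite{CFZ} concern $H_*$. The Problem in its introduction asks for a canonical Banach space norm on $H_*$. Its Remark 5.10 conjectures that $H_*$ lies in the Dirichlet-type spaces $\mathcal D_\alpha=\{f:\sum(n+1)^\alpha|a_n|^2<\infty\}$. Our lemmas settle both.

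\begin{cor}\label{C:space}
\begin{enumerate}
\item[(i)] $H_*$ has no Banach space norm for which the coefficient functionals are continuous.
\item[(ii)] If $X_1$ is bounded and $\bE\ln X_1=0$, then $|a_n|^{1/\sqrt n}\to0$ for every $f\in H_*$. In particular, $H_*\subset\mathcal D_\alpha$ for every $\alpha$.
\end{enumerate}
\end{cor}

Our last result is independent of the others. It shows that the random Beurling theorem sought in \cite[Subsection 7.3]{CFZ} is false.

\begin{thm}\label{T:Beurling}
If $X_1$ is bounded and bounded away from zero, then almost surely $T$ has an invariant subspace $\cM$ of finite codimension which is not generated by $\cM\ominus T\cM$.
\end{thm}

As for the method, the classical proofs of Kolmogorov's test use sharp asymptotics for the tails of the walk $\ln w_n$. These are not available in our generality. We use instead that the steps remain exchangeable after conditioning on the value of their sum. This gives both a maximal inequality (Lemma \ref{L:max}) and a decorrelation estimate (Lemma \ref{L:decor}), without evaluating $q_n$.

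\medskip
\textbf{Literature review.} For monotone normalized boundaries and steps of finite variance, the crossing problem behind Theorem \ref{T:explicit} is solved by the Kolmogorov--Erd\H{o}s--Feller test \cite{Erdos,Feller}; see Bai \cite{Bai} for a corrected proof. The use of truncated variances is due to Feller, and the cells of Section \ref{S:series} adapt the subsequence $\exp(j/\ln j)$ of Erd\H{o}s. Subsequences were treated by Gut \cite{Gut}, Weber \cite{Weber} and Berkes--Weber \cite{BW}. For Brownian motion, irregular boundaries are covered in terms of capacity by the Wiener criterion of Evans--Gariepy \cite{EG}. For infinite variance there are exact tests in the stable case, beginning with Breiman \cite{Breiman}, and general one-sided laws of the iterated logarithm and tail estimates \cite{Pruitt,JP}.

The series \eqref{E:test} has the form of the Robbins--Siegmund criterion for partial maxima \cite{Klass}. We know of no earlier result showing that it also governs sums. The proof of Theorem \ref{T:Beurling} uses extraneous zeros, an idea of Hedenmalm--Zhu \cite{HZ}; the corresponding question for the standard weighted Bergman spaces was recently settled in \cite{LXY}.

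\section{Notations and assumptions}\label{S:notation}

Throughout, $X_1$ is positive and non-degenerate. Boundedness and moments are assumed only where stated. Positivity is no real restriction: if $\bP(X_1=0)>0$, then almost surely $w_n=0$ eventually, and $q_n\le\bP(X_1>0)^n$, so both conditions in Theorem \ref{T:main} always hold. Power series are understood formally. We put $\ln(1/0)=\infty$, and $u^\beta e^{-u}=0$ for $u=\infty$.

Write $\xi_n=\ln X_n$, $\xi=\xi_1$, $S_n=\xi_1+\dots+\xi_n$ and $\cF_n=\sigma(\xi_1,\dots,\xi_n)$. Let $D_k=[2^k,2^{k+1})\cap\bN$ for $k\ge0$. Positive constants $c,C$ may depend on $\mu$ and may change from line to line. We often use $e^x\le1+x+x^2$ for $|x|\le1$.

We need three classical inequalities; see \cite[Chapters III and V]{Petrov} and \cite[Proposition 2.3]{LT}. The concentration inequality states that
\begin{equation}\label{E:conc}
\sup_x\bP(x\le S_n\le x+d)\le C(1+d)/\sqrt n,\qquad d\ge0.
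\end{equation}
Let $\Psi$ be the standard normal tail function. Nagaev's inequality states that, for i.i.d.\ $Y_i$ with mean zero and variance $v^2>0$,
\begin{equation}\label{E:Nagaev}
\Big|\bP\Big(\sum_{i\le n}Y_i>xv\sqrt n\Big)-\Psi(x)\Big|\le\frac{C\,\bE|Y_1|^3}{v^3\sqrt n\,(1+|x|)^3}
\end{equation}
with an absolute constant. L\'evy's inequalities state that, for symmetric $\xi$ and $y>0$,
\begin{equation}\label{E:Levy}
\bP\big(\max_{i\le n}S_i>y\big)\le2\bP(S_n>y),\qquad \bP\big(\max_{i\le n}|\xi_i|>y\big)\le4\bP(S_n>y).
\end{equation}

\section{A counting series}\label{S:series}

In this section we put our tests in a form which is easier to estimate. For $m\in\bN$, an \emph{$m$-cell} is an interval $[2^{i/m},2^{(i+1)/m})$ with $i\ge0$ an integer. Thus $[2^k,2^{k+1})$ consists of $m$ such cells. For a nonnegative sequence $q=\{q_n\}_{n\ge1}$, let $N_m(q)$ be the number of $m$-cells containing an integer $n$ with $q_n>e^{-m}$. Put
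$$W(q)=\sum_{m=1}^\infty e^{-m}N_m(q),\qquad W_k(q)=W(q\one_{D_k}),$$
so that $W=\sum_kW_k$.

We say that $n$ has \emph{level} $m\in\bN$ if $e^{-m}<q_n\le e^{1-m}$, and \emph{type} $(k,m)$ if in addition $n\in D_k$. Let $N'_m(q)$ be the number of $m$-cells containing an index of level $m$. A set $\cN$ of pairs $(k,m)$ is \emph{negligible} if $\sum_{(k,m)\in\cN}me^{-m}<\infty$.

\begin{lem}\label{L:W}
\begin{enumerate}
\item[(i)] If $q_n\le C(q'_n+q''_n)$ for large $n$ and $W(q'),W(q'')<\infty$, then $W(q)<\infty$.
\item[(ii)] If $q\le1$, then $W(q)\le C\sum_me^{-m}N'_m(q)$. In particular, $W(q)<\infty$ if the types that occur form a negligible set.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The functional $W$ is monotone, is finite on finitely supported sequences, and satisfies $W(\max\{q',q''\})\le W(q')+W(q'')$. An $(m+1)$-cell meets at most two $m$-cells. Hence $N_m(eq)\le2N_{m+1}(q)$ and $W(eq)\le2eW(q)$.

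(ii) An $l$-cell meets at most $m/l+2$ of the $m$-cells, so $N_m\le\sum_{l\le m}(m/l+2)N'_l$. Now use $\sum_{m\ge l}(m/l+2)e^{-m}\le Ce^{-l}$. The indices of type $(k,m)$ contribute at most $m$ to $N'_m$, which gives the last assertion.
\end{proof}

\begin{lem}\label{L:negl}
\begin{enumerate}
\item[(i)] Let $\delta_j\ge0$ be summable and let $\nu:\bN\to\bN\cup\{0\}$ be any function. The set of pairs with $me^{-m}\le\delta_{k+\nu(m)}$ is negligible.
\item[(ii)] Let $\bE(\xi^+)^2<\infty$ and $\eta,b>0$. The set of pairs satisfying at least one of the following is negligible:
$$e^{-m}\le b2^k\,\bP\big(\xi>\eta\sqrt{2^km}\big),\qquad e^{-m/2}\le b2^k\,\bP\big(\xi>\eta\sqrt{2^k/m}\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $j$. Each $m$ occurs in at most one pair with $k+\nu(m)=j$. Consecutive terms of $\{me^{-m}\}$ have ratio at most $2/e$, so those not exceeding $\delta_j$ have sum at most $4\delta_j$.

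(ii) For $x>0$ we have $\sum_{j\ge0}2^j\bP(\xi>x2^{j/2})\le2\bE(\xi^+)^2/x^2$. For the first inequality, apply (i) with $\nu(m)=\lfloor\log_2m\rfloor$ and $\delta_j=b2^{j+1}\bP(\xi>\eta2^{j/2})$. Taking $x=\eta/\sqrt m$, we see that for each $m$ the second inequality holds for $O(me^{m/2})$ values of $k$. This suffices, as $\sum m^2e^{-m/2}<\infty$.
\end{proof}

\begin{lem}\label{L:series}
Let $\beta\in\{0,\frac12\}$ and $h_n\in[1,\infty]$. Put
$$q_n=h_n^{-\beta}e^{-h_n},\qquad \hat h_n=n\min_{j\le n}\frac{h_j}{j},\qquad F(u)=u^{1-\beta}e^{-u}.$$
Then $W(q)<\infty$ if and only if $\sum_nF(\hat h_n)/n<\infty$. If $\{h_n\}$ is nondecreasing, then $\hat h_n$ may be replaced by $h_n$.
\end{lem}

\begin{proof}
The function $F$ decreases on $[1,\infty]$. For real $t\ge1$ put $\hat h(t)=t\min_{j\le t}h_j/j$, and let $J=\int_1^\infty F(\hat h(t))\,dt/t$. On $[n,n+1)$ we have $\hat h_n\le\hat h(t)\le\hat h_n(1+1/n)$. The indices with $\hat h_n>n$ contribute a finite amount to both $J$ and the series, and the other indices contribute comparable amounts. So the series converges if and only if $J<\infty$.

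Note that $F(\hat h(t))=\max_{j\le t}F(th_j/j)$. Group the indices with $h_j<\infty$ by their level $m$ and their $m$-cell $[a,b)$. If $h$ is the least $h_j$ in a group, then $h<m$ and $h^{-\beta}e^{-h}\le e^{1-m}$. The group contributes to $J$ at most
$$\int_a^bF(h)\frac{dt}t+\int_b^\infty F(ht/b)\frac{dt}t\le\frac{F(h)}m+h^{-\beta}e^{-h}\le2e^{1-m}.$$
Hence $J\le2eW(q)$.

Conversely, put $\hat q(t)=\hat h(t)^{-\beta}e^{-\hat h(t)}$. If $q_j>e^{-m}$ and $j\le t\le2^{1/m}j$, then $\hat h(t)\le h_j+1$, so $\hat q(t)>e^{-m-2}$. Using every other cell counted by $N_m(q)$, we see that $\{\hat q>e^{-m-2}\}$ has $dt/t$-measure at least $cN_m(q)/m$. Thus
$$W(q)\le C\int_1^\infty\sum_{m:\,e^{-m-2}<\hat q(t)}me^{-m}\,\frac{dt}t\le CJ.$$

Finally, $F(h_n)\le F(\hat h_n)$. If $\{h_n\}$ is nondecreasing, then $\{n:q_n>e^{-m}\}$ is an initial segment of $\bN$. So $N_m(q)\le1+2m\sum_{q_n>e^{-m}}1/n$, which gives $W(q)\le1+C\sum_nF(h_n)/n$.
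\end{proof}

\section{Crossing an arbitrary boundary}\label{S:cross}

This section is devoted to the random walk $S_n$. Let $g_n\in(-\infty,\infty]$ be arbitrary, and put
$$B_n=\{S_n>g_n\},\qquad q_n=\bP(B_n),\qquad E_k=\bigcup_{n\in D_k}B_n.$$
The results are collected in the following theorem.

\begin{thm}\label{T:cross}
\begin{enumerate}
\item[(i)] $\bP(B_n\ \textup{i.o.})$ is $0$ if $\sum_k\bP(E_k)<\infty$, and is $1$ otherwise.
\item[(ii)] $\bP(E_k)\le CW_k(q)$, with an absolute constant $C$.
\item[(iii)] If $\bE(\xi^+)^2<\infty$ and $\sum_k\bP(E_k)<\infty$, then $W(q)<\infty$.
\end{enumerate}
Consequently, if $\bE(\xi^+)^2<\infty$, then $\bP(B_n\ \textup{i.o.})$ is $0$ or $1$ according as $W(q)$ is finite or infinite.
\end{thm}

\subsection{Arbitrary laws}

The covariance bound in the next proof is a form of the maximal correlation inequality of Dembo--Kagan--Shepp \cite{DKS}.

\begin{proof}[Proof of Theorem \ref{T:cross} \textup{(i)}]
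The first half is the Borel--Cantelli lemma. Let $j<k$. The event $E_j$ depends on the first $2^{j+1}$ steps, while $E_k$ is invariant under permutations of the first $2^k$ steps. Divide these $2^k$ steps into $2^{k-j-1}$ blocks of equal length. The blocks carry independent copies of $\one_{E_j}$, all having the same covariance with $\one_{E_k}$. By Bessel's inequality,
$$2^{k-j-1}\operatorname{Cov}(\one_{E_j},\one_{E_k})^2\le\bP(E_j)\bP(E_k).$$
So the covariance is at most $2^{-(k-j)/2}(\bP(E_j)+\bP(E_k))$. Hence $Z_K=\sum_{k\le K}\one_{E_k}$ satisfies $\operatorname{Var}Z_K\le C\,\bE Z_K$. If $\bE Z_K\to\infty$, then $Z_K/\bE Z_K\to1$ in probability. Since $Z_K$ increases, $Z_K\to\infty$ a.s.
\end{proof}

The use of Jensen's inequality below is in the spirit of Csisz\'ar's conditional limit theorem \cite{Csiszar}.

\begin{lem}\label{L:max}
If $I$ is a set of indices of level $m$ lying in one $m$-cell, then
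$$\bP\Big(\bigcup_{n\in I}B_n\Big)\le(2e^4+1)e^{1-m}.$$
\end{lem}

\begin{proof}
We may assume $m\ge2$ and $I\ne\emptyset$. Let $t=\max I$, and choose a real $y$ with
$$\bP(S_t>y)\le2e^{1-m}\le\bP(S_t\ge y).$$
Put $A=\{S_t\ge y\}$. For $n\in I\setminus\{t\}$ put $G_n=\{S_t-S_n\ge y-g_n\}$. Since $A\setminus B_n\subset G_n$, we have $\bP(G_n\mid A)\ge1/2$.

As $t-n\le t/m$, there are $m$ disjoint blocks of length $t-n$ among the first $t$ steps. Let $Z$ count those blocks whose sum is at least $y-g_n$. By symmetry, $\bE(Z\mid A)\ge m/2$. Jensen's inequality and independence give
$$e^{2m}\le\bE(e^{4Z}\mid A)\le\frac{\bE e^{4Z}}{\bP(A)}\le e^m\big(1+e^4\bP(G_n)\big)^m.$$
Therefore $\bP(G_n)\ge e^{-4}$.

Let $\tau$ be the first $n\in I$ for which $B_n$ occurs. For $n<t$, the events $\{\tau=n\}$ and $G_n$ are independent, and together they imply $S_t>y$. Thus $e^{-4}\bP(\tau<t)\le2e^{1-m}$. Adding $\bP(B_t)\le e^{1-m}$ completes the proof.
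\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cross} \textup{(ii)}]
Group the indices $n\in D_k$ with $q_n>0$ by level and cell, and apply Lemma \ref{L:max} to each group.
\end{proof}

\subsection{Laws with a one-sided second moment}

Part (iii) needs two lemmas. The first is an exponential change of measure, as in \cite{JP}. For $\theta\ge0$ put
$$\Lambda(\theta)=\ln\bE e^{\min\{\theta\xi,1/2\}},\qquad V_i=e^{\min\{\theta\xi_i,1/2\}-\Lambda(\theta)},$$
so that $\bE V_i=1$.

\begin{lem}\label{L:tilt}
There are $c_0,C_0>0$ with the following property. If $m,t\in\bN$ and $128\le m\le c_0t$, then for some $0<\theta\le C_0\sqrt{m/t}$ we have
$$V_i\le2,\qquad\bE(V_i-1)^2\le\frac mt,\qquad\bP\Big(\sum_{i\le t}\ln V_i\ge\frac m8\Big)>e^{1-m}.$$
\end{lem}

\begin{proof}
Put $H(\theta)=\bE(V_1\ln V_1)$. Both $\Lambda$ and $H$ are continuous and vanish at $0$. Choose $\theta_0>0$ so that $V_1\le2$ for $\theta\le\theta_0$. For $0<v\le2$ we have
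$$v(\ln v)^2\le(v-1)^2\le4(v\ln v-v+1).$$
Hence $\bE V_1(\ln V_1)^2\le\bE(V_1-1)^2\le4H(\theta)$. Moreover, $\bE(V_1-V_2)^2\le8H(\theta)$, and $(V_1-V_2)/\theta\to\xi_1-\xi_2$ as $\theta\to0$. By Fatou's lemma and non-degeneracy, we may decrease $\theta_0$ so that $H(\theta)\ge c\theta^2$ on $[0,\theta_0]$.

Let $c_0=H(\theta_0)$, and choose $\theta\in(0,\theta_0]$ with $tH(\theta)=m/4$. Only the last assertion remains. Let $L=\sum_{i\le t}\ln V_i$. Under the probability measure $e^L\,d\bP$, the variable $L$ has mean $m/4$ and variance at most $m$. By Chebyshev's inequality, $\{m/8\le L\le3m/8\}$ has measure at least $1/2$. So $\bP(L\ge m/8)\ge\frac12e^{-3m/8}>e^{1-m}$.
\end{proof}

\begin{lem}\label{L:decor}
Let $\bE(\xi^+)^2<\infty$. There is a negligible set $\cN$, depending only on $\mu$, with the following property. If $t$ has type $(k,m)\notin\cN$ and $m\ge128$, then $B_t$ contains an event $B'_t\in\cF_t$ such that $\bP(B'_t)\ge e^{-m}/2$ and
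\begin{equation}\label{E:decor}
\bP(A\cap B'_t)\le\big(\bP(A)+\bP(B'_t)\big)\exp\Big(-2^{-14}\,\frac{m(t-s)}t\Big)
\end{equation}
for all $s\le t$ and $A\in\cF_s$.
\end{lem}

\begin{proof}
Put $\eta=1/(16C_0)$. Let $\cN$ consist of the pairs which violate $m\le c_02^k$ or one of
\begin{equation}\label{E:regular}
2^{k+1}\bP\big(\xi>\eta\sqrt{2^km}\big)<\tfrac14e^{-m},\qquad 2^{k+1}\bP\big(\xi>\eta\sqrt{2^k/m}\big)<\tfrac14e^{-m/2}.
\end{equation}
The pairs with $m>c_02^k$ clearly form a negligible set, so $\cN$ is negligible by Lemma \ref{L:negl}. Given $t$, take $\theta$ from Lemma \ref{L:tilt} and put
$$U_i=V_i-1\in[-1,1],\qquad L=\sum_{i\le t}\ln V_i,\qquad L^*=\theta S_t-t\Lambda(\theta).$$
Then $L^*-L=\sum_{i\le t}(\theta\xi_i-\frac12)^+\ge0$.

\emph{Step 1.} The choice of $B'_t$. We have $\bP(L^*\ge m/8)>e^{1-m}\ge\bP(B_t)$. Each of these two events says that $S_t$ lies in a right half-line, so they are nested. Hence $L^*\ge m/8$ on $B_t$. Define
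$$B'_t=B_t\cap\{L^*-L\le m/16\}\cap\Big\{\sum_{i\le t}U_i^2\le4m\Big\}.$$
If $L^*-L>m/16$, then one of $\theta\xi_1,\dots,\theta\xi_t$ exceeds $m/16$, or two of them exceed $1/2$. By \eqref{E:regular}, this has probability at most $e^{-m}/4+e^{-m}/16$. Since $e^x\le1+2x$ on $[0,1]$, we also have
$$\bP\Big(\sum_{i\le t}U_i^2>4m\Big)\le e^{-4m}(1+2m/t)^t\le e^{-2m}.$$
As $\bP(B_t)>e^{-m}$, it follows that $\bP(B'_t)\ge e^{-m}/2$. The event $B'_t$ is invariant under permutations of the first $t$ steps, and on it $\sum_{i\le t}U_i\ge L\ge m/16$.

\emph{Step 2.} The proof of \eqref{E:decor}. We may assume $s<t$. Put $\kappa=m(t-s)/t$, $\gamma=2^{-8}$ and $Y=\sum_{s<i\le t}U_i$. Since $\bE U_i=0$,
\begin{equation}\label{E:Yup}
\bP(Y\ge\kappa/32)\le\exp(-\gamma\kappa/32+\gamma^2\kappa)\le\exp(-2^{-14}\kappa).
\end{equation}
By symmetry, $\bE(e^{-\gamma Y};B'_t)$ is unchanged if $e^{-\gamma Y}$ is replaced by the average of $\prod_{i\in I}e^{-\gamma U_i}$ over all $I\subset\{1,\dots,t\}$ of size $t-s$. By Maclaurin's inequality (compare \cite{Hoeffding}), on $B'_t$ this average is at most
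$$\Big(\frac1t\sum_{i\le t}e^{-\gamma U_i}\Big)^{t-s}\le\Big(1-\frac{\gamma m}{16t}+\frac{4\gamma^2m}t\Big)^{t-s}\le e^{-\gamma\kappa/16+4\gamma^2\kappa}.$$
Therefore
\begin{equation}\label{E:Ydown}
\bP(B'_t\cap\{Y<\kappa/32\})\le e^{-\gamma\kappa/32+4\gamma^2\kappa}\,\bP(B'_t)=\exp(-2^{-14}\kappa)\,\bP(B'_t).
\end{equation}
Since $A$ is independent of $Y$, \eqref{E:Yup} and \eqref{E:Ydown} give \eqref{E:decor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cross} \textup{(iii)}]
We have $q_n\to0$, so only finitely many indices have level below $128$. Replace $g_n$ by $\infty$ at these indices and at those whose type lies in $\cN$. This shrinks each $E_k$ and, by Lemma \ref{L:W}, does not affect the finiteness of $W(q)$.

Fix $k$ with $W_k(q)>0$. For every $m$, select one index of level $m$ from each $m$-cell in $[2^k,2^{k+1})$ which contains one. Write $m(n)$ for the level of $n$. Summing over the selected indices, put
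$$M=\sum e^{-m(n)},\qquad Z=\sum\one_{B'_n}.$$
Then $\bE Z\ge M/2$, and $W_k(q)\le CM$ by Lemma \ref{L:W}.

Let $n,n'$ be selected indices with levels $m\le m'$. Apply \eqref{E:decor} with $t=\max\{n,n'\}$ and $s=\min\{n,n'\}$, noting that $(t-s)/t\ge\frac12\log_2(t/s)$. Taking the geometric mean of the resulting bound and the trivial bound $e^{1-m'}$, we obtain
$$\bP(B'_n\cap B'_{n'})\le Ce^{-m}e^{-(m'-m)/2}\exp\big(-cm|\log_2(n/n')|\big).$$
For fixed $m'$, the numbers $\log_2n'$ lie in distinct intervals $[i/m',(i+1)/m')$. So the sum of the last factor over these $n'$ is at most $Cm'/m$. Summing over $m'\ge m$ and then over $n$ gives $\bE Z^2\le CM$. Hence
$$\bP(E_k)\ge\bP(Z>0)\ge\frac{(\bE Z)^2}{\bE Z^2}\ge cW_k(q).$$
It remains to sum over $k$.
\end{proof}

\section{Membership in $H_*$}\label{S:member}

In this section we apply Theorem \ref{T:cross} with $g_n=\ln(1/|a_n|)$. Thus $B_n=\{|a_n|w_n>1\}$, and $q_n$ is as in Theorem \ref{T:main}.

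\subsection{The distribution-free test}

\begin{lem}\label{L:reduce}
The following are equivalent:
\begin{enumerate}
\item[(i)] $f\in H_*$;
\item[(ii)] $\sum_k\bP(E_k)<\infty$;
\item[(iii)] almost surely, $|a_n|w_n\le\exp(-n^{1/3})$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Theorem \ref{T:cross} (i). Assume (ii). We have $E_k=\{S_{2^k}>\Gamma\}$, where $\Gamma=\min_{n\in D_k}(g_n-S_n+S_{2^k})$ is independent of $S_{2^k}$. By \eqref{E:conc}, replacing $g_n$ by $g_n-n^{1/3}$ increases $\bP(E_k)$ by at most $C2^{-k/6}$. Now (iii) follows from the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:reduce} and Theorem \ref{T:cross}, $W(q)<\infty$ always implies $f\in H_*$, and the converse holds when $\bE(\xi^+)^2<\infty$. Put $h_n=\max\{1,\ln(1/q_n)\}$. Then $e^{-h_n}\le q_n\le e^{1-h_n}$ and $\hat h_n=n\lambda_n$. Apply Lemma \ref{L:W} (i), and Lemma \ref{L:series} with $\beta=0$.
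\end{proof}

\begin{proof}[Proof of Corollary \ref{C:space}]
(i) By Lemma \ref{L:reduce} (iii), the operator $f\mapsto zf'$ maps $H_*$ into itself. For a norm as in the statement, it would have closed graph and hence be bounded. But every $n\in\bN$ is an eigenvalue.

(ii) Fix $m\ge128$. For large $t$, the number $\theta$ in Lemma \ref{L:tilt} satisfies $\theta\xi\le1/2$ a.s. Then $\Lambda(\theta)\ge0$ by Jensen's inequality, so $\sum_{i\le t}\ln V_i\le\theta S_t$. Hence
$$\bP\big(S_t\ge\sqrt{mt}/(8C_0)\big)>e^{1-m}.$$
Since $q_t\to0$ for $f\in H_*$, we get $g_t\ge\sqrt{mt}/(8C_0)$ for large $t$. As $m$ is arbitrary, $g_t/\sqrt t\to\infty$.
\end{proof}

\subsection{The case of finite variance}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Put $x_n=g_n/(\sigma_n\sqrt n)$ and $p_n=\Psi(x_n)$, so that $p_n\asymp\phi_n^{-1}e^{-\phi_n^2/2}$. By Lemma \ref{L:series} with $\beta=\frac12$ and $h_n=\phi_n^2/2$, it suffices to show that $W(p)$ and $W(q)$ are finite together. If $x_n<2$ infinitely often, then by the central limit theorem neither $p_n$ nor $q_n$ tends to zero, and both sums are infinite. If $x_n=\infty$, then $p_n=q_n=0$. So let $n\in D_k$ be large and $2\le x_n<\infty$.

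Put $\delta_k=\bE\min\{2^{k/2}|\xi|,2^{-k/2}|\xi|^3\}$. Summing two geometric series gives $\sum_k\delta_k\le C\,\bE\xi^2$. Let
$$\xi'_i=\max\{-\sqrt n,\min\{\xi_i,\sqrt n\}\},\qquad S'_n=\sum_{i\le n}\xi'_i,\qquad q'_n=\bP(S'_n>g_n).$$
Then $\bE(\xi'_1)^2=\sigma_n^2$ and
$$n\bP(|\xi|>\sqrt n)+\sqrt n\,|\bE\xi'_1|+n^{-1/2}\,\bE|\xi'_1|^3\le C\delta_k.$$
After $S'_n$ is standardized, the threshold $g_n$ becomes $x_n(1+O(\delta_k))$. So \eqref{E:Nagaev} and the mean value theorem give $|q'_n-p_n|\le C\delta_k/x_n^2$.

If $S_n>g_n\ge S'_n$, then some $\xi_i$ exceeds $\sqrt n$, and either $\xi_i>g_n/2$ or $S_n-\xi_i>g_n/2$. By independence and Chebyshev's inequality,
\begin{equation}\label{E:qp}
q_n\le p_n+C\delta_k/x_n^2+n\bP(\xi>g_n/2).
\end{equation}
If $S'_n>g_n\ge S_n$, then for some $i$ we have $\xi_i<-\sqrt n$ and $S'_n-\xi'_i>g_n+\sqrt n$. These two events are independent, and the second has probability at most $q'_n$. Thus $q'_n\le q_n+C\delta_kq'_n$, and for large $n$,
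\begin{equation}\label{E:pq}
p_n\le2q_n+C\delta_k/x_n^2.
\end{equation}

Let $m$ be the level of $n$ for the sequence $\max\{p,q\}$. Then $m\le1+\ln(1/p_n)\le Cx_n^2$. If $q_n>4p_n$ or $p_n>4q_n$, then \eqref{E:qp} and \eqref{E:pq} yield
$$e^{-m}\le C\delta_k/m+2^{k+2}\,\bP\big(\xi>c\sqrt{2^km}\big).$$
By Lemma \ref{L:negl}, such pairs $(k,m)$ form a negligible set. At all other large indices $p_n$ and $q_n$ agree within a factor of $4$. Lemma \ref{L:W} completes the proof.
\end{proof}

\begin{eg}
Assume the hypotheses of Theorem \ref{T:explicit}, and fix $\tau\ge0$ and a real $\alpha$. For large $k$ put $d_k=\lceil(\ln k)^\tau\rceil$. At the points $n=2^k+\lfloor i2^k/d_k\rfloor$, $0\le i<d_k$, let
$$a_n=\exp\big(-\sigma_n\sqrt{n(2\ln\ln n+\alpha\ln\ln\ln n)}\big),$$
and let $a_n=0$ elsewhere. All these series lie in the range left open by \cite[Theorem 5.7]{CFZ}. At the chosen points $p_n\asymp k^{-1}(\ln k)^{-(\alpha+1)/2}$, so the levels are comparable to $\ln k$ and
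$$W_k(p)\asymp k^{-1}(\ln k)^{-(\alpha+1)/2}\min\{d_k,\ln k\}.$$
Hence $f\in H_*$ if and only if $\alpha>1+2\min\{\tau,1\}$.
\end{eg}

\subsection{Sharpness of the moment condition}

\begin{proof}[Proof of Theorem \ref{T:converse}]
We construct a boundary with $\sum_k\bP(E_k)<\infty$ and $W(q)=\infty$. For $j\ge0$ put
$$G_j=\bP(\xi>2^j),\qquad v_j=\bE\min\{\xi^2,4^j\},\qquad\rho_j=4^jG_j/v_j\in(0,\tfrac12].$$
Since $v_{j+1}\le(1+6\rho_j)v_j$ and $v_j\to\infty$, we have $\sum\rho_j=\infty$. Call $j$ a \emph{record} if $16^jG_j\ge16^iG_i$ for all $i\le j$. If $i$ is the last record not exceeding $j$, then $\rho_j\le4^{i-j}\rho_i$. So the sum of $\rho_j$ over the records also diverges. For a record $j\ge1$,
\begin{equation}\label{E:record}
\ln(1/G_j)\le Cj,\qquad\bP(\xi>u)\le(2^{j+1}/u)^4G_j\quad(1\le u\le2^j).
\end{equation}

\emph{Claim.} Let $j$ be a large record, $k\ge0$, $\eps=2^kG_j$ and $\ell=\ln(1/\eps)$. Suppose that
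\begin{equation}\label{E:adm}
\ell\ge1,\qquad\eps\ell\le\rho_j/32,\qquad2^k\ge2(\ell+3).
\end{equation}
If $g_n=2^j$ on $D_k$, then $\bP(E_k)\le C\eps$ and $W_k(q)\ge c\eps\ell$.

Put $y=2^j$, $t=2^{k+1}$ and $u=y/(4\ell)$. By \eqref{E:record}, $u\ge1$. If $S_t>y$, then one step exceeds $y/2$, or two steps exceed $u$, or $\sum_{i\le t}\xi_i\one_{\{|\xi_i|\le u\}}>y/2$. By \eqref{E:record}, the first two alternatives have probability at most $C\eps+C\ell^8\eps^2\le C\eps$. The third has probability at most
$$\exp\Big(-\frac y{2u}+\frac{tv_j}{u^2}\Big)=\exp\Big(-2\ell+\frac{32\eps\ell^2}{\rho_j}\Big)\le\eps.$$
So $\bP(E_k)\le C\eps$ by \eqref{E:Levy}. Again by \eqref{E:Levy}, $4q_n\ge1-e^{-2\eps}\ge\eps$ on $D_k$. For $m=\lceil\ell\rceil+2$ we have $e^{-m}<\eps/4$, and every $m$-cell in $[2^k,2^{k+1})$ contains an integer. Thus $W_k(q)\ge me^{-m}\ge c\eps\ell$. This proves the claim.

It now suffices to find pairs $(j,k)$ as in the claim, with distinct $k$'s, such that $\sum\eps<\infty$ and $\sum\eps\ell=\infty$. On the other blocks we take $g_n=\infty$.

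\emph{Case 1.} $\rho_j$ does not tend to zero along the records. Choose rapidly increasing records $j_i$ with $\inf\rho_{j_i}>0$, and strictly increasing $k_i\ge i$ with $2^{k_i}G_{j_i}\asymp1/(i\ln^2i)$. Then \eqref{E:adm} holds for large $i$, and the two sums behave as required.

\emph{Case 2.} $\rho_j\to0$ along the records, hence along all $j$. Then $v_{j+1}/v_j\to1$. The second condition in \eqref{E:adm} reads $2^k\ell\le4^j/(32v_j)$. For a large record $j$, the first two conditions hold at $k=0$ by \eqref{E:record}. Let $k(j)$ be the largest $k$ for which they hold, and let $\eps_j,\ell_j$ be the corresponding values. Since $\eps_j\le1/64$, maximality gives $\rho_j/64<\eps_j\ell_j\le\rho_j/32$, that is,
$$\frac{4^j}{64v_j}<2^{k(j)}\ell_j\le\frac{4^j}{32v_j}.$$
Thus $\sum\eps_j\ell_j=\infty$ and $\ell_j\to\infty$. As $\ell_j\le Cj$, the third condition also holds for large $j$.

If $j<j'$ are large and $k(j)=k(j')$, then $\ell_{j'}\ge\frac32\ell_j$, so $\eps_{j'}\ell_{j'}\le\frac12\eps_j\ell_j$. Hence the sum still diverges if we keep only the least $j$ for each value of $k$. From these choose disjoint finite sets $J_i$ such that $\ell_j\ge2^i$ on $J_i$ and $1\le\sum_{j\in J_i}\eps_j\ell_j\le2$. Their union gives the desired pairs.
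\end{proof}

\begin{rmk}\label{R:all}
No criterion depending on $\{q_n\}$ alone can describe $H_*$ for all laws. Indeed, the sequence $\{q_n\}$ just constructed also arises from standard Gaussian steps and a suitable power series, which by Theorem \ref{T:main} is not in the corresponding $H_*$. Condition (ii) of Lemma \ref{L:reduce}, which involves joint distributions, remains necessary and sufficient for every non-degenerate law.
\end{rmk}

\section{Invariant subspaces}\label{S:inv}

In this short section we prove Theorem \ref{T:Beurling}. Let $r$ and $R$ be the minimum and the maximum of the essential range of $X_1$. After rescaling $T$ we may assume $\bE\ln X_1=0$, so $0<r<1<R<\infty$. By the strong law of large numbers, almost surely the point evaluations in the unit disk $\bD$ are bounded on $H^2_\mu$, and the functions
$$K_N(u)=\sum_{n\ge0}\Big(\frac{w_N}{w_{N+n}}\Big)^2u^n,\qquad N\ge0,$$
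are analytic in $\bD$. Fix $s\in(r^2,1)$.

\begin{lem}\label{L:extra}
Almost surely there are $N\ge0$ and $u\ne s$ such that $|u|<\sqrt s$ and $K_N(u)=K_N(s)$.
\end{lem}

\begin{proof}
By the ergodic theorem, it suffices to show that $N=0$ works with positive probability. If the first $l$ weights were equal to $r$ and the others to $R$, then $K_0$ would be
$$P_l(u)=\Big(\frac u{r^2}\Big)^l\Big(\frac{r^2}{u-r^2}+\frac{R^2}{R^2-u}\Big)-\frac{r^2}{u-r^2}.$$
As $l\to\infty$, we have $P_l(se^{\zeta/l})/P_l(s)\to e^\zeta$ locally uniformly in $\zeta$. By Hurwitz's theorem near $\zeta=2\pi i$, we can fix $l$ such that $P_l-P_l(s)$ has a zero $u\ne s$ with $|u|<\sqrt s$. By Rouch\'e's theorem, $K_0$ has the same property if it is uniformly close enough to $P_l$ on $|u|\le\sqrt s$.

Choose $C$ with $\bP(K_0(\sqrt s)\le C)>0$. For $t>l$, the part of $K_0(u)$ with $n\ge t$ equals $u^tw_t^{-2}K_t(u)$. Fix $t$ large. Then $K_0$ is close enough to $P_l$ whenever $X_1,\dots,X_l$ are sufficiently close to $r$, $X_{l+1},\dots,X_t$ are sufficiently close to $R$, and $K_t(\sqrt s)\le C$. By independence, this has positive probability.
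\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Beurling}]
Take $N,u$ from Lemma \ref{L:extra}, and put $a=\sqrt s$ and $b=u/a$. Since $K_N(s)>1=K_N(0)$, we have $b\in\bD\setminus\{0,a\}$. Let
$$\cM=\{f\in z^NH^2_\mu:f(a)=0\}.$$
As $T$ is bounded below, $\cM$ is a closed invariant subspace of finite codimension. Moreover, $T\cM$ consists of the functions in $\cM$ whose $N$th coefficient vanishes, so it has codimension one in $\cM$. For $f\in z^NH^2_\mu$ we have $\langle f,z^NK_N(az)\rangle=w_N^2a^{-N}f(a)$. It follows that $\cM\ominus T\cM$ is spanned by
$$z^N\big(K_N(s)-K_N(az)\big).$$
This function vanishes at $b$, and so does every element of the invariant subspace which it generates. But $z^N(z-a)\in\cM$ does not vanish at $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai} Z. D. Bai, \emph{A theorem of Feller revisited}, Ann. Probab. 17 (1989), 385--395.

\bibitem{BW} I. Berkes and M. Weber, \emph{Upper-lower class tests and frequency results along subsequences}, Stochastic Process. Appl. 115 (2005), 679--700.

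\bibitem{Breiman} L. Breiman, \emph{A delicate law of the iterated logarithm for non-decreasing stable processes}, Ann. Math. Statist. 39 (1968), 1818--1824.

\bibitem{CFZ} G. Cheng, X. Fang and S. Zhu, \emph{Random weighted shifts}, arXiv:1811.05761.

\bibitem{Csiszar} I. Csisz\'ar, \emph{Sanov property, generalized $I$-projection and a conditional limit theorem}, Ann. Probab. 12 (1984), 768--793.

\bibitem{DKS} A. Dembo, A. Kagan and L. A. Shepp, \emph{Remarks on the maximum correlation coefficient}, Bernoulli 7 (2001), 343--350.

\bibitem{Erdos} P. Erd\H{o}s, \emph{On the law of the iterated logarithm}, Ann. of Math. 43 (1942), 419--436.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Wiener's criterion for the heat equation}, Arch. Rational Mech. Anal. 78 (1982), 293--314.

\bibitem{Feller} W. Feller, \emph{The law of the iterated logarithm for identically distributed random variables}, Ann. of Math. 47 (1946), 631--638.

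\bibitem{Gut} A. Gut, \emph{Law of the iterated logarithm for subsequences}, Probab. Math. Statist. 7 (1986), 27--58.

\bibitem{HZ} H. Hedenmalm and K. Zhu, \emph{On the failure of optimal factorization for certain weighted Bergman spaces}, Complex Variables Theory Appl. 19 (1992), 165--176.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{JP} N. C. Jain and W. E. Pruitt, \emph{Lower tail probability estimates for subordinators and nondecreasing random walks}, Ann. Probab. 15 (1987), 75--101.

\bibitem{Klass} M. J. Klass, \emph{The Robbins--Siegmund series criterion for partial maxima}, Ann. Probab. 13 (1985), 1369--1370.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LXY} Z. Lin, S. Xu and T. Yu, \emph{The critical value for the Beurling-type theorem in weighted Bergman spaces}, arXiv:2609.36723.

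\bibitem{Petrov} V. V. Petrov, \emph{Sums of Independent Random Variables}, Springer, 1975.

\bibitem{Pruitt} W. E. Pruitt, \emph{General one-sided laws of the iterated logarithm}, Ann. Probab. 9 (1981), 1--48.

\bibitem{Weber} M. Weber, \emph{The law of the iterated logarithm on subsequences---characterizations}, Nagoya Math. J. 118 (1990), 65--97.

\end{thebibliography}

\end{document}
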